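# The optimal order of the dilatation in the Ahlfors–Weill theorem for minimal disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chuaqui, Duren and Osgood proved that a minimal disk in $\mathbb R^3$ satisfying an Ahlfors–Weill condition with parameter $\rho<1$ extends quasiconformally to space. Their bound for the dilatation exceeds $1$ by a quantity of order $\rho^{1/3}/(1-\rho)$. We show that the optimal order is $\sqrt{\rho/(1-\rho)}$, and we prove this in every codimension under a weaker hypothesis. As $\rho\to1$ this also improves the classical Ahlfors–Weill bound for holomorphic functions. At the endpoint $\rho=1$ we determine exactly which minimal disks extend quasiconformally.

## 1. Introduction

A *minimal disk* is a conformal harmonic immersion $f:\mathbb D\to\mathbb R^N$, $N\ge2$. Write $e^{2\sigma}|dz|^2$ for the induced metric, $K$ for its curvature, $\mathrm{II}$ for the second fundamental form, and $\mathcal Sf=2(\sigma_{zz}-\sigma_z^2)$. For $N=3$ these maps are the Weierstrass–Enneper lifts.

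We regard $\mathbb D$ as a subset of $\mathbb S^N=\mathbb R^N\cup\{\infty\}$. As in [3], *dilatation* means the ratio of the largest to the smallest singular value of the differential. A quasiconformal map is $H$-quasiconformal if its dilatation is at most $H$ almost everywhere. Let $H(f)\in[1,\infty]$ be the infimum of those $H$ for which $f$ extends to an $H$-quasiconformal homeomorphism of $\mathbb S^N$.

### Known results

Consider the condition
$$|\mathcal Sf|+e^{2\sigma}|K|\le\frac{2\rho}{(1-|z|^2)^2}.\tag{1}$$
For holomorphic $f$ and $\rho<1$, Ahlfors and Weill [1] proved $H(f)\le(1+\rho)/(1-\rho)$. For $N=3$, Chuaqui, Duren and Osgood [3] proved $H(f)\le k(\rho)$ for an explicit $k(\rho)$ satisfying
$$k(\rho)-1\asymp\rho^{1/3}\quad(\rho\to0),\qquad k(\rho)\sim\frac6{1-\rho}\quad(\rho\to1).$$
For $\rho=1$ they obtained a homeomorphic extension when the boundary is a Jordan curve.

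Chuaqui [2] later obtained homeomorphic extensions to $\mathbb S^3$ under more general injectivity criteria. In higher codimension there are injectivity criteria for holomorphic curves [4] and for general conformal immersions [12]. At $\rho=1$, planar quasidisks are studied in [6, 7] and John surfaces in [11]. I know of no improvement of the orders above, and of no such extension theorem in higher codimension.

### New results

For $|\zeta|=1$ let $\kappa_\zeta=|\mathrm{II}(e,e)|$, where $e$ is the unit tangent vector to the surface in the direction $df(\zeta)$. Let $\mathcal M_N(\rho)$ be the class of minimal disks in $\mathbb R^N$ with
$$\operatorname{Re}(\zeta^2\mathcal Sf)+\tfrac12e^{2\sigma}\big(|K|+\kappa_\zeta^2\big)\le\frac{2\rho}{(1-|z|^2)^2}\qquad(z\in\mathbb D,\ |\zeta|=1).\tag{2}$$
This is a bound for Ahlfors' Schwarzian along hyperbolic geodesics; compare [2, Lemma 4.2]. Since $\kappa_\zeta^2\le|K|$, condition (1) implies (2). For holomorphic curves $\kappa_\zeta^2=|K|/2$, so (2) is a bound for $|\mathcal Sf|+\frac34e^{2\sigma}|K|$, as in [4].

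Put $H_N(\rho)=\sup\{H(f):f\in\mathcal M_N(\rho)\}$.

**Theorem 1.** *There are constants $c_N,C_N>0$ such that the following hold for all $0\le\rho<1$.*

*(a) For $N\ge3$,*
$$c_N\sqrt{\frac\rho{1-\rho}}\le H_N(\rho)-1\le C_N\sqrt{\frac\rho{1-\rho}}.$$
*The lower bound already holds for the disks in $\mathbb R^3\subset\mathbb R^N$ that satisfy (1).*

*(b) In the classical case $N=2$,*
$$\frac{\rho}{2\sqrt{1-\rho}}\le H_2(\rho)-1\le\frac{C_2\,\rho}{\sqrt{1-\rho}}.$$

*(c) For every $N$, $\ H_N(\rho)\le e^{3\sqrt\rho}\,(1+\sqrt\rho)/(1-\sqrt\rho)$.*

The constants $c_N,C_N$ come from compactness arguments and are not explicit.

The upper bounds near $\rho=1$ follow from a stronger theorem. Let $g=4|dz|^2/(1-|z|^2)^2$ be the hyperbolic metric and $d$ its distance. Define $\phi$ by $g=e^{2\phi}e^{2\sigma}|dz|^2$, and put
$$D_f(z_1,z_2)=e^{(\phi(z_1)+\phi(z_2))/2}\,|f(z_1)-f(z_2)|,\qquad \epsilon(f)=\inf_{d(z_1,z_2)=1}D_f(z_1,z_2)-1.$$
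We shall see that $\epsilon(f)\ge(1-\rho)/24$ on $\mathcal M_N(\rho)$.

**Theorem 2.** *A map $f\in\mathcal M_N(1)$ has a quasiconformal extension to $\mathbb S^N$ if and only if $\epsilon(f)>0$. In that case $H(f)\le C_N\,\epsilon(f)^{-1/2}$.*

The Ahlfors–Weill formula cannot give these bounds, since its dilatation does reach $(1+\rho)/(1-\rho)$. We start from that formula, in the geometric form due to Epstein [8] and to [3], and correct it twice. At each point it contracts at most one direction strongly. We first average the contraction along this direction. We then show that the averaged contraction factor, where it is small, is uniformly convex in all transverse directions. This allows a transverse change of variables that replaces the dilatation bound by its square root.

Throughout, $c$, $C$ and the constants in $O(\cdot)$ and $\asymp$ depend only on $N$, unless stated otherwise.

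## 2. The light-cone lift

Give $\mathbb L=\mathbb R^N\oplus\mathbb Ro\oplus\mathbb R\iota$ the Lorentz form that extends the dot product, with $o,\iota$ null, orthogonal to $\mathbb R^N$, and $\langle o,\iota\rangle=-1$. The future half of the causal cone $\{\langle a,a\rangle\le0\}$ is the one containing $o$ and $\iota$. Two future causal vectors have nonpositive product. We write $|a|=\langle a,a\rangle^{1/2}$ when this is real.

The map $P(y)=o+y+\frac12|y|^2\iota$ satisfies $-2\langle P(y),P(y')\rangle=|y-y'|^2$. It identifies $\mathbb S^N$ with the set of null lines $[p]$. For a map $q$ into the null cone, $|dq|^2$ is a positive multiple of the pullback of the spherical metric by $[q]$.

Fix $f\in\mathcal M_N(\rho)$ with $0\le\rho\le1$. Norms, gradients and traces on $\mathbb D$ refer to $g$, and we identify symmetric forms with endomorphisms. Let $\mathcal E$ be the Euclidean normal bundle of $f$. Put
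$$F=e^\phi P(f),\qquad Y=2e^{-\phi}\iota+2\,dF(\nabla\phi)-|\nabla\phi|^2F,\qquad \hat n=n+(n\cdot f)\iota\quad(n\in\mathcal E).$$
Then $|dF|^2=g$. The normal bundle of $F$ in $\mathbb L$ is spanned by $F$, $Y$ and the vectors $\hat n$. Here $F$ and $Y$ are null and orthogonal to every $\hat n$, with $\langle F,Y\rangle=-2$, and $|\hat n|=|n|$.

The second fundamental form $B=\nabla dF$ satisfies $\langle B,F\rangle=-g$. Hence
$$B=\tfrac12\,g\,Y+\tfrac12A\,F+\hat h,\qquad h=e^\phi\,\mathrm{II},$$
for a symmetric form $A$. Pairing with $\iota$ gives
$$A=2\nabla^2\phi+2\,d\phi\otimes d\phi-|\nabla\phi|^2g.\tag{3}$$

Write $g=e^{2\psi}|dz|^2$, so that $\phi=\psi-\sigma$ and $\psi_{zz}=\psi_z^2$. Then (3) gives
$$A(\partial_z,\partial_z)=-\mathcal Sf,\qquad \operatorname{tr}A=2-2m,\qquad\text{where } m=e^{-2\phi}|K|.$$
For the $g$-unit vector $v$ in the direction $\zeta$ it follows that
$$A(v,v)=1-m-2e^{-2\psi}\operatorname{Re}(\zeta^2\mathcal Sf),\qquad |h(v,v)|^2=e^{-2\phi}\kappa_\zeta^2.$$
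Therefore (2) is equivalent to
$$-\langle B(v,v),B(v,v)\rangle=A(v,v)-|h(v,v)|^2\ge1-\rho\qquad(|v|=1).\tag{4}$$
In particular $B(v,v)$ is future causal. So for every future null vector $p$ the function
$$u_p=-\langle F,p\rangle\ge0$$
is convex along hyperbolic geodesics.

**Lemma 3.** *For unit vectors $v,v'$,*
$$|A(v,v)-1|\le\rho-|h(v,v)|^2,\qquad |h(v,v')|^2\le\rho/2,\qquad \operatorname{tr}A\ge\tfrac23,\qquad|\nabla\phi|\le\sqrt2.$$

*Proof.* Let $v,w$ be orthonormal and $\beta=|h(v,v)|$. Minimality gives $h(w,w)=-h(v,v)$, and the Gauss equation gives $m=\beta^2+|h(v,w)|^2$. Applying (4) to $v$ and to $w$ yields
$$1-\rho+\beta^2\le A(v,v)\le1+\rho-3\beta^2.$$
This proves the first inequality and $\beta^2\le\rho/2$. The second inequality follows because each form $h\cdot n$ is symmetric.

Since $h(v,w)=h(v',v')$ for $v'=(v+w)/\sqrt2$, we can choose $v$ with $\beta^2\ge m/2$. Then $2-2m=\operatorname{tr}A\ge2\beta^2\ge m$, which gives the third inequality.

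For the last one we follow [3]. Along a unit-speed descending gradient line of $\phi$, (3) shows that $y=|\nabla\phi|$ satisfies $y'\ge(y^2-2)/2$. If $y>\sqrt2$ somewhere, then $y$ blows up in finite time. This is impossible because $g$ is complete. ∎

The next lemma is a form of the two-point distortion theorems of [7, 5].

**Lemma 4.** *Along a unit-speed geodesic ray from $z_1$, the function $D_f(z_1,\cdot)$ is convex, and $D_f\ge d+(1-\rho)d^3/24$. In particular $\epsilon(f)\ge(1-\rho)/24$.*

*Proof.* We have $D_f(z_1,\cdot)^2=2u$, where $u=u_{F(z_1)}$. At the initial point $u=u'=0$ and $u''=1$, so $u>0$ afterwards by convexity. By (4), the vector
$$F+rF'+\tfrac12r^2\big(F''-\tfrac{1-\rho}2F\big)$$
is future causal for every real $r$. Pairing with $F(z_1)$ and taking the discriminant in $r$ gives $u'^2\le2uu''-(1-\rho)u^2$. This says $D_f''\ge\frac{1-\rho}4D_f$. Since $D_f$ starts with value $0$ and slope $1$, the lemma follows. ∎

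## 3. The basic extension

Put $T=(F+Y)/2$ and $U=(F-Y)/2$, so that $\langle T,T\rangle=-1$ and $\langle U,U\rangle=1$. Let $\pi:X\to\mathbb D$ be the unit sphere bundle of $\mathbb R\oplus\mathcal E$. For $x=(z,b,n)\in X$, where $b^2+|n|^2=1$, define
$$q(x)=T+bU+\hat n,\qquad E(x)=[q(x)]\in\mathbb S^N.$$
The vectors $q(x)$ over $z$ represent each null line normal to $F$ at $z$ exactly once. On $X_0=\{b=1\}\cong\mathbb D$ we have $E=f$. Put
$$S=-\langle B,q\rangle=\tfrac{1+b}2\,I+\tfrac{1-b}2\,A-h\cdot n,$$
and let $\lambda_1\le\lambda_2$ be its eigenvalues. The tangential part of $dq(\xi)$ is $dF(S\,d\pi\xi)$. With $\perp$ denoting the normal part, we therefore have
$$|dq\,\xi|^2=|S\,d\pi\xi|^2+|(dq\,\xi)^\perp|^2.\tag{5}$$
We give $X$ the metric
$$|\xi|^2=|d\pi\xi|^2+|(dq\,\xi)^\perp|^2.$$
We identify $X$ with $\mathbb D\times S^{N-2}$ by parallel transport along radii, using the normal connection $\mathsf D$ of $\mathcal E$.

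**Lemma 5.** *(i) $\|S-I\|\le\sqrt\rho$ and $\operatorname{tr}S\ge2/3$.*

*(ii) The ratio of $|\xi|$ to the norm of $\xi$ in the product $(\mathbb D,g)\times S^{N-2}$ lies between $e^{-3\sqrt\rho/2}$ and $e^{3\sqrt\rho/2}$. In particular $X$ is a complete Riemannian manifold.*

*Proof.* (i) For unit $v$ put $a=A(v,v)$ and $\beta=|h(v,v)|$. Writing $b=\cos2\theta$ shows that $S(v,v)$ lies between the eigenvalues $1+t$ of $\begin{pmatrix}1&\beta\\ \beta&a\end{pmatrix}$. By Lemma 3,
$$t^2=(a-1)t+\beta^2\le\rho\max(1,|t|),$$
so $|t|\le\sqrt\rho$. The trace bound follows from Lemma 3 and $\operatorname{tr}h=0$.

(ii) Let $\omega=h(\cdot,\nabla\phi)$, so that $\|\omega\|\le\sqrt\rho$. Differentiating $Y$ gives $(dY)^\perp=2\hat\omega$, and hence $(d\hat n)^\perp=\widehat{\mathsf Dn}+(n\cdot\omega)F$. Also $F\equiv(1-b)U-\hat n$ modulo $q$. Thus, with $\nu=(b,n)$,
$$|(dq)^\perp|=|\mathsf D\nu+\Omega|,\qquad\Omega=\big((1-b)\,n\cdot\omega,\ (1-b)\omega-(n\cdot\omega)n\big).$$
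The form $\Omega$ takes values tangent to the fibre, and $|\Omega|=(1-b)|\omega|$. So $\|\Omega\|\le2\sqrt\rho$.

By the Ricci equation the curvature of $\mathsf D$ is given by the commutators $[h\cdot n,h\cdot n']$, so its operator norm is at most $\rho$. In the radial trivialization, the connection form at distance $r$ from $0$ therefore has norm at most $\rho(\cosh r-1)/\sinh r\le\rho$.

So the metric of $X$ is $|\dot z|^2+|\dot\nu+\Gamma\dot z|^2$ with $\|\Gamma\|\le3\sqrt\rho$. The singular values of such a shear lie between $e^{-\|\Gamma\|/2}$ and $e^{\|\Gamma\|/2}$. ∎

Call a $C^1$ diffeomorphism of $X$ *admissible* if it fixes $X_0$ pointwise and moves points a bounded distance. These maps form a group. Let $E_*$ be the map $E$ associated with the inclusion $f_*(z)=z$.

**Proposition 6.** *Let $\rho<1$ and let $\Phi$ be admissible. If $E\circ\Phi:X\to\mathbb S^N$ has dilatation at most $H$, then $E\circ\Phi\circ E_*^{-1}$ extends to an $e^{3\sqrt\rho}H$-quasiconformal homeomorphism of $\mathbb S^N$ that agrees with $f$ on $\mathbb D$.*

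*Proof.* Put $\gamma=1-\sqrt\rho$. For unit $v$, Lemma 5 shows that $B(v,v)-\gamma T$ has nonpositive product with every future null normal vector. So it is future causal or zero. For future null $p$ put $t_p=-\langle T,p\rangle>0$. Since $T\pm dF(v)$ are future null, along unit-speed geodesics we get
$$u_p''\ge\gamma t_p,\qquad t_p\ge|u_p'|.\tag{6}$$
If $E(x)=[p]$, then $\pi x$ is a critical point of the strictly convex function $u_p$. Hence $E$ is injective. It is a local diffeomorphism by (5).

*Boundary values.* We have $dT=dF\circ\frac12(I+A)+\hat\omega$, so $|dT(v)|\le2$ and $|\nabla\log t_p|\le2$. Let $p=q(x)$ and $r=d(0,\pi x)\ge1$. Follow the geodesic from $\pi x$ to $0$. Initially $u_p'=0$ and $t_p=1$. So (6) gives $u_p'\ge\gamma e^{-2}$ at time $1$, and then
$$-\langle q(x),T(0)\rangle\ge\gamma e^{-2}e^{\gamma(r-1)}.$$

Use the round metric on $\mathbb S^N$ given by the section $\langle\cdot,T(0)\rangle=-1$ of the cone. The last inequality gives $\|dE\|\le C_\rho e^{-\gamma r}$. Since $|\langle q(x),q(x')\rangle|\le2$ on a fibre, it also shows that the image of the fibre has diameter at most $C_\rho e^{-\gamma r}$. Hence $f$ extends continuously to $\overline{\mathbb D}$, and $E(z,\nu)\to f(\zeta)$ uniformly in $\nu$ as $z\to\zeta\in\partial\mathbb D$.

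*Injectivity at the boundary.* Let $f(\zeta)=[p]$ with $|\zeta|=1$. The nonnegative convex function $u_{F(s\zeta)}$ vanishes at $s\zeta$, so it is nonincreasing on $[0,s\zeta]$. Rescaling and letting $s\to1$ shows that $u_p$ is nonincreasing on $[0,\zeta)$. A strictly convex function with a critical point tends to infinity, so $[p]\notin E(X)$.

If also $[p]=f(\zeta')$ with $\zeta'\ne\zeta$ on $\partial\mathbb D$, then convexity gives $u_p\le u_p(0)$ on the complete geodesic from $\zeta$ to $\zeta'$. This contradicts strict convexity.

*Conclusion.* For $f_*$ we have $\rho=0$, so $E_*$ is conformal for the product metric. In this case $U$ is constant, and so is $\hat n$ for parallel $n$. The map $T$ is an isometry onto the hyperboloid in the three-dimensional orthogonal complement of these vectors. So the image of $E_*$ is the complement of a circle, which by the above is $\partial\mathbb D$.

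The map $E\circ\Phi\circ E_*^{-1}$, completed by $f$ on $\partial\mathbb D$, is therefore a continuous injection of $\mathbb S^N$ into itself. Hence it is a homeomorphism. Off $\partial\mathbb D$ its dilatation is at most $e^{3\sqrt\rho}H$ by Lemma 5(ii). A circle is removable for quasiconformal homeomorphisms [13, Theorem 35.1]. ∎

Taking $\Phi=\mathrm{id}$ and using (5) and Lemma 5(i) proves **Theorem 1(c)**.

## 4. The contracted direction

In §§4–6 we allow $\rho=1$ unless stated otherwise.

**Uniform bounds.** Precomposing $f$ with an automorphism of $\mathbb D$, or postcomposing with a similarity, preserves (4) and $\epsilon(f)$. It changes $X$ by an isometry and $F,T,q$ by a Lorentz transformation. So, to estimate at a point, we may assume that the point lies over $0$ and that $f$ is *normalized*: $f(0)=0$ and $\sigma(0)=0$.

The bound $|\nabla\phi|\le\sqrt2$ gives locally uniform upper and lower bounds for $e^\sigma$. Since $f$ is harmonic, the normalized members of $\mathcal M_N(1)$ form a compact set in $C^\infty_{\rm loc}$. Consequently $\epsilon(f)\le C$. Also, the curvature of $X$ and the quantities $S,B,F,T,q$ are uniformly bounded, together with their covariant derivatives of each order. Here a vector $a\in\mathbb L$ is measured at $x$ by the positive definite norm
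$$\|a\|^2=\langle a,a\rangle+2\langle a,T(\pi x)\rangle^2.$$
These norms are comparable at points a bounded distance apart.

We shall use Glaeser's elementary inequality: if $y\ge0$ has bounded $C^2$ norm on a fixed interval about $0$, then $|y'(0)|\le C\sqrt{y(0)}$.

**The field $V$.** On $\{\lambda_1<1/4\}$, Lemma 5 gives $\lambda_2-\lambda_1\ge1/6$. So $\lambda_1$ and its unit eigenvector $v$, defined up to sign, are smooth there with uniform bounds. Also $1-b\ge c$ there, because $S\to I$ uniformly as $b\to1$.

Let $V$ be the unique vector with $d\pi V=v$ and $(dq\,V)^\perp\in\mathbb Rq$. It is a unit vector, and $\xi\perp V$ if and only if $d\pi\xi\perp v$. Put $e=dF(v)$. For a bounded function $j$ we have
$$dq\,V=\lambda_1e+jq,\tag{7}$$
$$\langle dq\,\xi,e\rangle=0,\qquad \tfrac13|\xi|\le|dq\,\xi|\le2|\xi|\qquad(\xi\perp V).\tag{8}$$
Put $p=q/(1-b)$, so that $\langle F,p\rangle=-1$.

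**Lemma 7.** *Let $x(s)$ be an integral curve of $V$. Let $z(s)=\pi x(s)$ have geodesic curvature $\kappa$, and let $G(s)=F(z(s))$. Then*
$$p'=O(\lambda_1),\qquad\kappa=O(\sqrt{\lambda_1}),\qquad G''=p+O(\sqrt{\lambda_1}).$$

*Proof.* By (7), $p'\equiv\lambda_1e/(1-b)$ modulo $p$. Since $\langle p',F\rangle=0$, this congruence is an equality. In particular $p'$ is tangent to $F$.

Let $w\perp v$ be a unit field along $z(s)$, with $\nabla_sv=\kappa w$. Differentiate the identity $\langle B(v,w),p\rangle=0$ and use the Codazzi equation. This gives
$$\kappa\,\frac{\lambda_2-\lambda_1}{1-b}=\langle(\nabla_vB)(v,w),p\rangle=\langle(\nabla_wB)(v,v),p\rangle.$$
Now fix $s$ and the vector $p$. Let $v_r$ be the parallel transport of $v$ along the geodesic in the direction $w$. The function $y(r)=-\langle B(v_r,v_r),p\rangle$ is nonnegative, and $y(0)=\lambda_1/(1-b)$. The right side above is $-y'(0)$, so Glaeser's inequality gives the bound for $\kappa$.

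Put $q^*=2T-q$, a null vector with $\langle q,q^*\rangle=-2$. Write $B(v,v)=aq+\frac12\lambda_1q^*+\xi$, where $\xi$ is orthogonal to $q$ and $q^*$. Causality gives $|\xi|^2\le2a\lambda_1$, so $B(v,v)=aq+O(\sqrt{\lambda_1})$. Pairing with $F$ shows that $aq=p+O(\sqrt{\lambda_1})$. Finally, $G''=B(v,v)+\kappa\,dF(w)$. ∎

## 5. First correction: averaging along $V$

Let $\lambda=\vartheta(\lambda_1)$, where $\vartheta$ is a fixed smooth nondecreasing function that is the identity on $[0,1/6]$ and is constant on $[1/5,\infty)$. Then $\lambda$ is smooth on all of $X$, with uniform bounds.

Multiply $V$ and $e$ by a fixed cutoff function of $\lambda_1$, equal to $1$ on $[0,1/8]$ and to $0$ on $[1/7,\infty)$. Extend them by zero and keep their names. Nothing has changed on
$$X'=\{\lambda_1<1/8\}.$$

Let $\varphi_s$ be the flow of $V$. To resolve the sign ambiguity, take the flow on the double cover of $\{\lambda_1<1/4\}$ given by the choices of $v$. It exists for all time, because $X$ is complete and $V$ is bounded and supported in $\{\lambda_1\le1/7\}$. For a large constant $L$ define
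$$\Lambda(x)=\frac L2\int_{\mathbb R}e^{-L|s|}\lambda(\varphi_sx)\,ds,\qquad \mu(x)=\frac12\int_{\mathbb R}\operatorname{sgn}(s)\,e^{-L|s|}\lambda(\varphi_sx)\,ds.$$
Where $V=0$ this means $\Lambda=\lambda$ and $\mu=0$. The quantities $V,e,\mu$ change sign together. So $\Lambda$ and $\mu e$ are well defined on $X$.

Integration by parts and the triangle inequality give
$$V\mu=\Lambda-\lambda,\qquad V\Lambda=L^2\mu,\qquad|\mu|\le\Lambda/L.\tag{9}$$
By Gronwall's inequality, the derivatives of $\lambda\circ\varphi_s$ of order at most $4$ are bounded by $Ce^{C|s|}$. So for large $L$,
$$\|\Lambda\|_{C^4}\le C,\qquad\|\mu\|_{C^4}\le C/L,\tag{10}$$
with $C$ independent of $L$. We take $L$ so large that $|\Lambda-\lambda|\le1/16$. Then $\{\Lambda<1/16\}\subset X'$.

For $0\le t\le1$ put
$$q_t=q+t\mu e+\tfrac14t^2\mu^2|e|^2q^*,\qquad E_t=[q_t],\qquad\Lambda_t=(1-t)\lambda+t\Lambda.$$
The vector $q_t$ is null, since $e$ is orthogonal to $q$ and $q^*$.

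**Lemma 8.** *If $L$ is large enough, depending only on $N$, then $|dq_t\,\xi|\asymp|\xi|$ outside $X'$, and on $X'$*
$$|dq_t(aV+\xi)|\asymp\Lambda_t|a|+|\xi|\qquad(\xi\perp V).\tag{11}$$
*If $\rho<1$, then $E_1=E\circ\Phi$ for an admissible $\Phi$.*

*Proof.* In this proof the constants are independent of $L$. By (10), $dq_t=dq+O(1/L)$. With (5), this settles the estimate outside $X'$.

On $X'$, (7) and (9) give
$$dq_t\,V-jq_t=\Lambda_te+O(t|\mu|)=\Lambda_te+O(\Lambda_t/L).$$
Subtracting a multiple of $q_t$ does not change the Lorentz length of a derivative of $q_t$. Using (8), we obtain
$$|dq_t(aV+\xi)|^2=\Lambda_t^2a^2+|dq\,\xi|^2+O(1/L)\big(\Lambda_t|a|+|\xi|\big)^2.$$
This proves (11).

If $\rho<1$, then $\Lambda_t\ge\inf\lambda>0$, so each $E_t$ is a local diffeomorphism. We use Moser's deformation argument. The time-dependent vector field $-(dE_t)^{-1}\partial_tE_t$ is bounded by $C/\inf\lambda$ and vanishes on $X_0$. Its flow $\Theta_t$ therefore consists of admissible diffeomorphisms, and $E_t\circ\Theta_t=E$. Take $\Phi=\Theta_1^{-1}$. ∎

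From now on $L$ is fixed.

## 6. Two properties of $\Lambda$

**Lemma 9.** *$\Lambda\ge c\,\epsilon(f)$ on $X$.*

*Proof.* Since $\epsilon(f)\le C$, we may assume that $\Lambda(x)$ is small. We have
$$\int_0^2\lambda(\varphi_sx)\,ds\le C\Lambda(x).$$
As $\lambda$ is uniformly Lipschitz, it is small on this whole orbit segment, which thus lies in $X'$. By Lemma 7, the unit-speed curve $z(s)=\pi\varphi_sx$ has small geodesic curvature. So $d(z(0),z(s_1))=1$ for some $s_1\le2$.

Let $p_0=p(x)$ and $u=u_{p_0}$. This convex function has a critical point at $z(0)$ with value $1$, so $u\ge1$ everywhere. By Lemma 7,
$$u(z(s_1))=1+\langle F(z(s_1)),\,p(\varphi_{s_1}x)-p_0\rangle\le1+C\Lambda(x).$$

The section $\langle\cdot,p_0\rangle=-1$ of the null cone is a Lorentz image of $P(\mathbb R^N)$. So it is a Euclidean space, with squared distance $-2\langle\cdot,\cdot\rangle$. The map $F/u$ takes values in it and stretches lengths by $1/u\le1$. Hence
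$$D_f(z(0),z(s_1))^2\le u(z(0))\,u(z(s_1))\le1+C\Lambda(x).\qquad∎$$

The next lemma is the main geometric point.

**Lemma 10.** *There is $\delta\in(0,1/16)$, depending only on $N$, such that wherever $\Lambda<\delta$,*
$$\nabla^2\Lambda(\xi,\xi)\ge\delta|\xi|^2\qquad\text{for all }\xi\perp V.$$

*Proof.* Suppose not, and take counterexamples with $\delta\to0$. Normalize them so that the bad points lie over $0$, and pass to a convergent subsequence. The bundles, metrics and flows converge smoothly on compact sets. The functions $\Lambda$ converge in $C^2_{\rm loc}$ by dominated convergence. We obtain $f\in\mathcal M_N(1)$, a point $x$ and a unit vector $\xi\perp V$ with
$$\Lambda(x)=0,\qquad\nabla^2\Lambda(\xi,\xi)\le0.$$

Put $x(s,t)=\varphi_s(\exp_xt\xi)$. Since $\Lambda(x)=0$, the nonnegative function $\lambda(x(s,t))$ vanishes at $t=0$ for every $s$. Its second $t$-derivative there is nonnegative and has nonpositive weighted integral over $s$, so it vanishes too. Nonnegativity then forces the third $t$-derivative to vanish. Thus
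$$\lambda(x(s,t))=O(t^4)$$
for $(s,t)$ near $(0,0)$.

Let $z(s,t)=\pi x(s,t)$ and $G=F(z(s,t))$. Lemma 7 gives
$$\nabla_sz_s=O(t^2),\qquad G_{ss}(s,t)=p(x(0,t))+O(t^2).$$
Differentiate both relations in $t$ at $t=0$, and put $J(s)=z_t(s,0)$.

The first relation shows that $J$ is a Jacobi field along the geodesic $z(\cdot,0)$. It is normal, because $|z_s|\equiv1$ and $J(0)\perp v$. Since $g$ has curvature $-1$,
$$|J(s)|^2=(c_1e^s+c_2e^{-s})^2.$$

The second relation shows that $\partial_s^2\big(dF(J)\big)=dp(\xi)$ is a constant vector. So $dF(J)$ is a polynomial in $s$, and hence so is $|J|^2=|dF(J)|^2$.

These two descriptions agree on an interval only if $J\equiv0$. Then $dp(\xi)=0$, so $|dq\,\xi|=0$. This contradicts (8). ∎

## 7. Second correction: transverse expansion

In this section $\rho<1$. Put
$$\ell=\sqrt\Lambda,\qquad\alpha=\inf_X\ell>0,\qquad\eta=\ell-\tfrac\alpha2\log\ell.$$
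Glaeser's inequality gives $|\nabla\Lambda|\le C\ell$, so $\nabla\ell$ and $\nabla\eta$ are bounded. From
$$\nabla^2\Lambda=2\ell\,\nabla^2\ell+2\,d\ell\otimes d\ell\tag{12}$$
we obtain
$$\nabla^2\eta=\Big(1-\frac\alpha\ell\Big)\nabla^2\ell+\frac{\alpha}{4\Lambda}\nabla^2\Lambda.\tag{13}$$

**Lemma 11.** *Where $\Lambda<\delta$ we have $\nabla^2\eta=Q+O(1)$, with $Q$ symmetric, $QV=0$, and*
$$c\,\alpha/\Lambda\le Q\le C/\ell\qquad\text{on }V^\perp.$$

*Proof.* The functions $\Lambda\pm L\mu$ lie between $0$ and $2\Lambda$. Glaeser's inequality applied to them gives $|\nabla\mu|\le C\ell$. By (9), $V\ell=O(\ell)$, and for unit $\xi$,
$$\nabla^2\Lambda(V,\xi)=L^2\,d\mu(\xi)-d\Lambda(\nabla_\xi V)=O(\ell).$$
Now (12) and (13) give $\nabla^2\eta(V,\cdot)=O(1)$ and $\nabla^2\eta=O(1/\ell)$.

Let $\xi\perp V$ be a unit vector. Put $a_1=d\Lambda(\xi)=O(\ell)$ and $a_2=\nabla^2\Lambda(\xi,\xi)$. By Lemma 10, $\delta\le a_2\le C$. Taylor's formula along the geodesic in the direction $\xi$, at time $-a_1/a_2$, gives
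$$0\le\Lambda-\frac{a_1^2}{2a_2}+C\ell^3.$$
Therefore
$$\nabla^2\ell(\xi,\xi)=\frac{2\Lambda a_2-a_1^2}{4\ell^3}\ge-C.$$
By (13), $\nabla^2\eta(\xi,\xi)\ge-C+\delta\alpha/(4\Lambda)$. On $V^\perp$ take $Q$ to be the restriction of the form $\nabla^2\eta$ plus this constant $C$ times the metric, and set $QV=0$. ∎

Let $W=\chi(\Lambda)\nabla\eta$, where $\chi$ is a fixed smooth cutoff equal to $1$ on $[0,\delta/2]$ and to $0$ on $[\delta,\infty)$. Redefine $Q=0$ where $\Lambda\ge\delta/2$. Then on all of $X$,
$$|W|\le C,\qquad\nabla W=Q+O(1),\qquad Q\ge0.$$
For a small constant $\tau>0$ define
$$\Psi(x)=\exp_x\big(\tau W(x)\big).$$

The curvature of $X$ is bounded. So the Jacobi equation gives, after parallel transport back to $x$,
$$d\Psi=J_1+\tau J_2\nabla W,\qquad J_1,J_2=I+O(\tau^2).$$
Hence $J_2^{-1}d\Psi=I+\tau Q+O(\tau)$. Since $|(I+\tau Q)\xi|\ge|\xi|$, we can fix $\tau$, depending only on $N$, so that
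$$|d\Psi\,\xi|\asymp|(I+\tau Q)\xi|\qquad\text{for all }\xi.\tag{14}$$

Thus $\Psi$ is a local diffeomorphism. It has bounded displacement, so it is proper and hence a covering map. It is homotopic to the identity, so it is a diffeomorphism. Since $W=0$ on $X_0$, it is admissible.

By Lemma 8, Proposition 6 applies to $E_1\circ\Psi^{-1}$. The dilatation of this map at $\Psi(x)$ is the ratio of the maximum to the minimum of $|dq_1\,\xi|/|d\Psi\,\xi|$ over nonzero $\xi\in T_xX$. Where $\Lambda\ge\delta/2$, the numerator and denominator are both comparable to $|\xi|$.

Where $\Lambda<\delta/2$, write $\xi=aV+\xi'$ with $\xi'\perp V$. Lemma 11 and (14) give
$$c\Big(|a|+\frac\alpha\Lambda|\xi'|\Big)\le|d\Psi\,\xi|\le C\Big(|a|+\frac1\ell|\xi'|\Big).$$
By (11), $|dq_1\,\xi|\asymp\Lambda|a|+|\xi'|$. Since $\alpha\le\ell\le1$, we conclude that
$$c\,\alpha\,|dq_1\,\xi|\le\Lambda\,|d\Psi\,\xi|\le C\,|dq_1\,\xi|.$$

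So the dilatation is at most $C/\alpha$ everywhere. By Lemma 9 and Proposition 6, the extension
$$\tilde f=E_1\circ\Psi^{-1}\circ E_*^{-1}\quad\text{is }\ C\epsilon(f)^{-1/2}\text{-quasiconformal.}\tag{15}$$

Lemma 4 now gives $H_N(\rho)\le C/\sqrt{1-\rho}$. This proves the **upper bounds in Theorem 1(a) and (b)** for $\rho\ge1/2$. For $\rho\le1/2$ they follow from part (c) and from the Ahlfors–Weill theorem, respectively.

## 8. Proof of Theorem 2

We use the standard compactness theorem [13, §§19–21, 37]: a sequence of $H$-quasiconformal homeomorphisms of $\mathbb S^N$ that converges at three points to distinct limits has a subsequence converging uniformly to a quasiconformal homeomorphism. Members of $\mathcal M_N(1)$ are injective by Lemma 4.

**Sufficiency.** Let $f\in\mathcal M_N(1)$ with $\epsilon(f)>0$. For $0<r<1$, the map $f_r(z)=f(rz)$ lies in $\mathcal M_N(r^2)$ by (2). Let $d(z_1,z_2)=1$ and $d'=d(rz_1,rz_2)\le1$. The identity
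$$\frac{D_f(z_1,z_2)}{2\sinh(d(z_1,z_2)/2)}=e^{-(\sigma(z_1)+\sigma(z_2))/2}\,\frac{|f(z_1)-f(z_2)|}{|z_1-z_2|}$$
holds for all pairs of distinct points. It shows that
$$D_{f_r}(z_1,z_2)=D_f(rz_1,rz_2)\,\frac{\sinh(1/2)}{\sinh(d'/2)}.$$

Since $D_f(rz_1,rz_2)\ge d'$, the right side is at least $1+c(1-d')$. It is also at least $1+\epsilon(f)-C(1-d')$, because by §4 the function $D_f(w,\cdot)$ is uniformly Lipschitz on the hyperbolic unit ball about $w$. Together these bounds give $\epsilon(f_r)\ge c\,\epsilon(f)$.

By (15), the extensions $\tilde f_r$ are $C\epsilon(f)^{-1/2}$-quasiconformal. As $r\to1$, a subsequence converges to a quasiconformal extension of $f$.

It remains to pass the dilatation bound to the limit, and for this we check $C^1$ convergence. For $f_r$ we have $\Lambda\ge c\,\epsilon(f)$, independently of $r$. By (10) and (14), the corresponding maps $E_1$, $\Psi$ and $\Psi^{-1}$ are locally bounded in $C^2$, uniformly as $r\to1$. So the subsequence converges in $C^1_{\rm loc}$ off $\partial\mathbb D$, and the pointwise dilatation bound persists.

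**Necessity.** Suppose that $f$ extends quasiconformally and $\epsilon(f)=0$. Let $z(s)=\tanh(s/2)$. Move pairs of points approaching the infimum to $z(0),z(1)$, and normalize. By compactness we obtain $f_\infty\in\mathcal M_N(1)$ that extends to a homeomorphism of $\mathbb S^N$ and satisfies $D(0,1)=1$, where $D(s,t)=D_{f_\infty}(z(s),z(t))$.

By Lemma 4, $D(s,t)/(t-s)$ is at least $1$ and does not decrease when $[s,t]$ is enlarged. So $D(s,t)^2=(t-s)^2$ on $[0,1]^2$. By real analyticity this holds on $\mathbb R^2$. Hence
$$\frac{D(-s,s)\,D(0,1)}{D(-s,0)\,D(1,s)}=\frac2{s-1}\longrightarrow0\qquad(s\to\infty).$$
The left side is an absolute cross-ratio of the images of $z(-s),z(0),z(1),z(s)$. These images converge to four distinct points of $\mathbb S^N$, a contradiction. ∎

## 9. The lower bounds

**Sectors.** Let $a=\sqrt{1-\rho}$, and consider the classical example
$$f(z)=\Big(\frac{1+z}{1-z}\Big)^a\in\mathbb R^2\subset\mathbb R^N.$$
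It has $K=0$ and $\mathcal Sf=2\rho/(1-z^2)^2$, so it satisfies (1).

An $H$-quasiconformal map has inner dilatation $K_I\le H^{N-1}$. It is locally Hölder continuous with exponent $K_I^{1/(1-N)}\ge1/H$ [10, Chapter III]. The behaviour of $f$ at $-1$ forces $1/H\le a$. Hence, for every $N\ge2$,
$$H_N(\rho)-1\ge\frac1{\sqrt{1-\rho}}-1\ge\frac{\rho}{2\sqrt{1-\rho}}.$$
This completes Theorem 1(b). It also gives the lower bound in (a) when $\rho$ is bounded away from $0$.

**Enneper's surface.** Let $N\ge3$, $t=\sqrt{\rho/2}$, and
$$f^t(z)=\big(z+t^2\bar z^3/3,\ t\operatorname{Im}z^2\big)\in\mathbb C\times\mathbb R\subset\mathbb R^N.$$
Here $e^\sigma=1+t^2|z|^2$ and $|\mathcal Sf^t|+e^{2\sigma}|K|=4t^2/(1+t^2|z|^2)$. So (1) holds. It remains to show that $H(f^t)-1\ge ct$ for small $t$.

We use Reshetnyak's stability theorem [9, Chapter 4]: if $N\ge3$, $\theta$ is sufficiently small, and $\Phi:B(0,2r)\to\mathbb R^N$ is $(1+\theta)$-quasiconformal, then some Möbius transformation $M$ satisfies $|M(\Phi(y))-y|\le C\theta r$ for $|y|\le r$.

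Suppose that $f^{t_j}$ has a $(1+\theta_j)$-quasiconformal extension $\Phi_j$, where $t_j\to0$ and $\theta_j/t_j\to0$. Since $f^{t_j}(z)\to z$, we may assume by compactness that the $\Phi_j$ are uniformly bounded on a fixed ball $B(0,2r)$, with $r<1$. The corresponding maps $M_j$ take three uniformly separated points to three uniformly separated points. So they form a relatively compact family, and
$$|f^{t_j}(z)-M_j^{-1}(z)|=O(\theta_j)\qquad(|z|\le r),$$
with a constant independent of $j$.

Vanishing on the $2$-sphere $M_j^{-1}(\mathbb R^2\cup\{\infty\})$ imposes four linear conditions on a polynomial
$$R_j(y)=a_0+a_1y_1+a_2y_2+a_3y_3+a_4|y|^2.$$
Choose a solution whose coefficient vector has length one. Then $R_j\circ f^{t_j}=O(\theta_j)$ on $|z|\le r$. Letting $j\to\infty$ shows that $a_0,a_1,a_2,a_4\to0$, so $|a_3|\to1$.

Replacing $z$ by $iz$ multiplies the first component of $f^t$ by $i$ and the second by $-1$. Therefore
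$$\sum_{k=0}^3(-1)^k\,R_j\big(f^{t_j}(i^ke^{i\pi/4}r)\big)=4a_3t_jr^2.$$
Thus $t_j=O(\theta_j)$, a contradiction. This completes the proof of Theorem 1. ∎
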